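\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,mathrsfs,amsmath}
\title{ORTHANTS, CUBE TILINGS AND RIGIDITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{rem}{\rm REMARK}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\begin{document}
\maketitle

\begin{abstract}
Two translates of the cube $[0,1)^d$ form an odd pair if they differ by an integer vector with odd sum of coordinates. Colour a cube tiling of $\R^d$ black and white so that no odd pair is monochromatic. Can the black region contain a translate of the cube other than a tile? Kisielewicz and Przes{\l}awski proved that it cannot, and thereby settled the rigidity conjecture of Lagarias and Shor. We give a proof of a few lines, in which the cubes are expanded into orthants and one coefficient is read off. The rigidity theorems for genomes and polyboxes follow from the result on cubes.
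\end{abstract}

\section{Introduction}

Let $I=[0,1)^d$ and $T\subset\R^d$. The family $I+T=\{I+t\colon t\in T\}$ is a \textit{cube packing} if its members are pairwise disjoint, and a \textit{cube tiling} if they also cover $\R^d$. The $2\Z^d$-periodic tilings correspond to the cube tilings $I+\Lambda$ of the torus $\R^d/2\Z^d$. Such a tiling is \textit{$2$-extremal} if every element of $\Lambda$ is congruent modulo $\Z^d$ to exactly one other. Split $\Lambda$ into parts $\Lambda_+$, $\Lambda_-$ by separating each of these pairs. The rigidity conjecture of Lagarias and Shor \cite{LS} asserts that $\Lambda_-$ can be recovered from $\Lambda_+$. Kisielewicz and Przes{\l}awski \cite{KP1} deduced it from their chess-board decomposition theorem (Theorem \ref{chess} below). Our aim is to give a simpler proof of that theorem.

The original proof passes through minimal partitions, additive functions, indices and words. Its authors later found two direct proofs \cite{KP2}, the simplest that we know of. Both establish a statement about one cube covered by a packing (Theorem \ref{cover} below). The first shows that the covering cubes can be shifted in groups, independently, without creating gaps or overlaps. This makes the sum of the volumes of the pieces a polynomial that is constant on an open set, and its leading terms are then compared. The second projects the packing to a suitable face of the covered cube, chooses a small cube around a corner of one piece, colours it like a chess-board, and classifies the traces left on it by the other pieces.

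We show that neither the deformation nor the local analysis is needed. The characteristic functions of the pieces add up to $1$, and once this equation is written in terms of orthants, the theorem is the equality of one coefficient on its two sides. The only auxiliary fact is that orthants are linearly independent, which takes two sentences to prove.

The idea that an extremal piece must be cancelled by a piece of opposite sign is not ours. It underlies \cite[Lemma 31]{KP1} and both proofs in \cite{KP2}, where it is traced to Berger, Felzenbaum and Fraenkel \cite{BFF}; for subcube partitions see also \cite[Section 2.2]{F}. The expansion of a box into the orthants at its corners is ordinary inclusion--exclusion, and counting at corners is familiar from Wagon's survey \cite{W}. Our contribution is the use of this expansion to obtain the cancellation in a single step. The theorems themselves all come from \cite{KP1,KP2}, which we cite in the numbering of the 2006 arXiv versions. No result of these or other papers is used in the proofs.

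Section \ref{orthants} contains the whole argument.

In Sections \ref{words} and \ref{polyboxes} we reverse the order of deduction in \cite{KP1} and derive its rigidity theorems for words and polyboxes from the case of cubes. For polyboxes we also need a comparison theorem, whose short proof is taken from Przes{\l}awski \cite{Pr}.

Section \ref{tilings}, which depends only on Section \ref{orthants}, gives the chess-board theorem and the conjecture of Lagarias and Shor.

\section{Orthants}
\label{orthants}

We order $\R^d$ coordinatewise, and write $a<b$ if $a\le b$ and $a\ne b$. The symbol $[p]$ equals $1$ if the statement $p$ is true, and $0$ otherwise. For $t\in\R^d$, let
$$
\bar t=(t_1-\lfloor t_1\rfloor,\ldots,t_d-\lfloor t_d\rfloor)\in I,
\qquad
\sgn t=(-1)^{\lfloor t_1\rfloor+\cdots+\lfloor t_d\rfloor}.
$$
Vectors $s$, $t$ form an \textit{odd pair} if $s-t$ is an integer vector with odd sum of coordinates. Equivalently, $\bar s=\bar t$ and $\sgn s=-\sgn t$.

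For $a\in I$, define $h_a\colon I\to\R$ by $h_a(x)=[x\ge a]$. Note that $h_0$ is the constant $1$.

\begin{lemma}
\label{indep}
The functions $h_a$, $a\in I$, are linearly independent.
\end{lemma}

\begin{proof}
In a non-trivial finite combination $\sum c_ah_a$, take a minimal $b$ with $c_b\ne0$. The value of the combination at $b$ is $c_b$.
\end{proof}

\begin{theorem}
\label{cover}
If a cube packing $I+T$ covers $I+z$ and $z\notin T$, then $T$ contains an odd pair.
\end{theorem}

\begin{proof}
We may assume that $z=0$ and that every cube of the packing meets $I$, that is, $T\subset(-1,1)^d$. Then $T$ is finite, since each of these disjoint cubes contains a point of $\{0,1\}^d$. For $t\in T$ and $x\in I$,
\begin{equation}
\label{expand}
[x\in I+t]=\prod_{i\colon t_i\ge0}[x_i\ge\bar t_i]\;
\prod_{i\colon t_i<0}\bigl([x_i\ge0]-[x_i\ge\bar t_i]\bigr).
\end{equation}
As $\bar t_i>0$ whenever $t_i<0$, the right side multiplies out to $(\sgn t)h_{\bar t}$ plus terms $\pm h_a$ with $a<\bar t$. The left sides, summed over $t\in T$, give $h_0$.

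Choose $u\in T$ with $\bar u$ maximal. Then $h_{\bar u}$ is not among the lower terms for any $t$, and $\bar u\ne0$ because $u\ne0$. By Lemma \ref{indep}, we may compare the coefficients of $h_{\bar u}$:
\begin{equation}
\label{balance}
\sum_{t\in T\colon\ \bar t=\bar u}\sgn t=0.
\end{equation}
This sum is non-empty, so both signs occur in it.
\end{proof}

For instance, if $d=2$ and $T=\{(p-1,0),\,(p,q-1),\,(p,q)\}$ with $0<p,q<1$, then the sum of the equations (\ref{expand}) reads
$$
h_0=(h_0-h_{(p,0)})+(h_{(p,0)}-h_{(p,q)})+h_{(p,q)},
$$
and the two occurrences of $h_{(p,q)}$ point to the odd pair.

\begin{remark}
The proof also gives the sharper form stated in \cite[Remark 1]{KP2}. Each lower term $h_a$ arises by replacing some non-zero coordinates of $\bar t$ with zeros. Hence (\ref{balance}) holds for every $u\in T$ whose support $\{i\colon u_i\ne0\}$ is maximal under inclusion. Moreover, the two vectors found lie in $(-1,1)^d$, so their difference belongs to $\{-1,0,1\}^d$.
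\end{remark}

\section{Words}
\label{words}

We recall the terminology of \cite{KP1}. Let $X=X_1\times\cdots\times X_d$, where the factors may be infinite. A \textit{proper box} in $X$ is a product $A=A_1\times\cdots\times A_d$ with $\emptyset\ne A_i\subsetneq X_i$ for every $i$.

Let $S$ be an alphabet equipped with an involution $s\mapsto s'$ that has no fixed points. Words $u,w\in S^d$ are \textit{dichotomous} if $u_i=w_i'$ for some $i$, and a \textit{genome} is a set of pairwise dichotomous words. A mapping $f$ from $S^d$ to the proper boxes of some $X$ \textit{preserves dichotomies} if
$$
f(w)=f_1(w_1)\times\cdots\times f_d(w_d),
\quad\text{where } f_i(s')=X_i\setminus f_i(s).
$$
Such a mapping sends dichotomous words to disjoint boxes. We write $v\sqsubseteq W$ if $f(v)\subseteq\bigcup f(W)$ for every such $f$. Genomes $V$, $W$ are \textit{equivalent} if $\bigcup f(V)=\bigcup f(W)$ for every such $f$.

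Let $C_w$ be the set of words $u$ with $u_i\in\{w_i,w_i'\}$ for all $i$. We call $u$, $w$ an \textit{odd pair} if $u\in C_w$ and the two words differ in an odd number of places. The statements in \cite{KP1} use instead the index
$$
\Ind(W,w)=\sum_{u\in W\cap C_w}(-1)^{|\{i\colon u_i\ne w_i\}|}.
$$
Clearly, $|\Ind(W,w)|<|W\cap C_w|$ exactly when $W\cap C_w$ contains an odd pair. Thus the next result is \cite[Theorem 44]{KP1}.

\begin{theorem}
\label{wordcover}
If $W$ is a genome, $v\sqsubseteq W$ and $v\notin W$, then $W$ contains an odd pair.
\end{theorem}

\begin{proof}
We use the standard passage from words to periodic packings. Let $S_+$ consist of one letter from each pair $\{s,s'\}$. Distinct words $w\in W$ have distinct sets $\{i\colon w_i\in S_+\}$, so $W$ is finite. Choose $\theta\colon S_+\to[0,1)$ injective on those $s$ for which $s$ or $s'$ occurs in a word of $W\cup\{v\}$. Put $\theta(s')=\theta(s)+1$ for $s\in S_+$, and apply $\theta$ to words letter by letter. The sets
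$$
f_i(s)=\bigcup_{k\in\Z}\bigl[\theta(s)+2k,\ \theta(s)+2k+1\bigr)\subset\R
$$
define a mapping that preserves dichotomies. Hence, for $T=\theta(W)+2\Z^d$, the family $I+T$ is a packing that covers $I+\theta(v)$. By the choice of $\theta$, we have $\theta(v)\notin T$, so Theorem \ref{cover} yields an odd pair in $T$. Reducing it modulo $2\Z^d$, we get an odd pair $\theta(u)$, $\theta(w)$ with $u,w\in W$. Again by the choice of $\theta$, the words $u$, $w$ form an odd pair.
\end{proof}

\begin{theorem}[rigidity of genomes]
\label{genomes}
If $V$ and $W$ are equivalent genomes and $W\setminus V$ contains no odd pair, then $V=W$.
\end{theorem}

\begin{proof}
A word $v\in V\setminus W$ would be dichotomous to every word of $V\cap W$. It would therefore satisfy $v\sqsubseteq W\setminus V$, contrary to Theorem \ref{wordcover}. Thus $V\subseteq W$. A word $w\in W\setminus V$ would now give a non-empty box $f(w)$ disjoint from $\bigcup f(V)$, contrary to the equivalence.
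\end{proof}

This includes \cite[Theorem 45]{KP1}, where $W$ is split into parts $W^+$, $W^-$, neither containing an odd pair, and it is assumed that $W^+\subseteq V$.

\section{Polyboxes}
\label{polyboxes}

A proper box $A$ in $X$ can be read as the word $A_1\cdots A_d$. The alphabet is the disjoint union, over $i$, of the families of non-empty proper subsets of $X_i$, and $A_i'=X_i\setminus A_i$. A family of proper boxes that is a genome in this sense is a \textit{proper suit}, and its union is a \textit{polybox}.

The following theorem is \cite[Proposition 26]{KP1}. We prove it by the argument that Przes{\l}awski \cite[Section 3]{Pr} applied to one particular mapping $f$.

\begin{theorem}
\label{compare}
Proper suits $\F$, $\G$ in $X$ with $\bigcup\F=\bigcup\G$ are equivalent genomes.
\end{theorem}

\begin{proof}
Let $f$ preserve dichotomies and take values in the proper boxes of $Y$. Replacing $A_i$ with $f_i(A_i)$ in a single coordinate $i$ turns proper suits into proper suits, and $f$ is the result of $d$ such steps. It suffices to show that after one step, say for $i=d$, the new union is determined by the old one.

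Put $f_d(\emptyset)=\emptyset$ and $f_d(X_d)=Y_d$. Fix $x\in X_1\times\cdots\times X_{d-1}$, and let $L=\{y\in X_d\colon(x,y)\in\bigcup\F\}$. The boxes $A\in\F$ with $x\in A_1\times\cdots\times A_{d-1}$ can be dichotomous only in the last coordinate. So there are none, or one, or two with complementary last factors. In each case the union of their sets $f_d(A_d)$ is $f_d(L)$. Thus the section of the new union over $x$ depends only on $L$.
\end{proof}

\begin{remark}
This answers the question posed in the abstract of \cite{KP1}. Suppose that, for all boxes $A$, $B$ of two proper suits $\F$, $\G$ and all $i$, we are told only whether $A_i$ and $B_i$ are equal, complementary, or neither. Take any pair of proper suits in a finite product that exhibits the same data. Each of the two pairs is the image of the other under a mapping that preserves dichotomies. By Theorem \ref{compare}, $\bigcup\F=\bigcup\G$ if and only if the unions agree in the finite model.
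\end{remark}

Theorems \ref{genomes} and \ref{compare} together give \cite[Theorem 32]{KP1}, whose hypothesis is phrased there in terms of indices.

\begin{corollary}[rigidity of polyboxes]
A proper suit that contains no odd pair is the only proper suit with its union.
\end{corollary}

\section{Rigidity of cube tilings}
\label{tilings}

\begin{theorem}[chess-board decomposition]
\label{chess}
Let $I+T$ be a cube tiling of $\R^d$, and let $T$ be split into parts $T^+$, $T^-$ so that $T^-$ contains no odd pair. If $z\in\R^d$ and $I+z$ meets no cube of $I+T^+$, then $z\in T^-$.
\end{theorem}

\begin{proof}
The packing $I+T^-$ covers $I+z$. Apply Theorem \ref{cover}.
\end{proof}

\begin{remark}
Let us check that this contains \cite[Theorem 50]{KP1}. There the set $W=T\cap(-1,1]^d$ is split into parts $W^+$, $W^-$, neither containing an odd pair, and $T^\pm=W^\pm+2\Z^d$. Adding vectors from $2\Z^d$ creates no odd pairs. If $T$ is $2\Z^d$-periodic, then $T=T^+\cup T^-$ and Theorem \ref{chess} applies directly.

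If $T$ is not periodic, the theorem applies to $W+2\Z^d$, which also defines a tiling by the following classical argument (cf.\ \cite{Pe}). A tiling cuts every line parallel to the $i$-th basis vector $e_i$ into consecutive unit intervals. Exactly two of them come from cubes with $t_i\in(-1,1]$, and these two are adjacent. Hence replacing $T$ with $\{t\in T\colon t_i\in(-1,1]\}+2\Z e_i$ gives a tiling again. Doing so for $i=1,\ldots,d$ produces $W+2\Z^d$.
\end{remark}

\begin{corollary}[the conjecture of Lagarias and Shor]
Let $I+\Lambda$ be a $2$-extremal cube tiling of $\R^d/2\Z^d$, with $\Lambda_+$, $\Lambda_-$ as in the Introduction. If $I+\Gamma$ is any cube tiling of this torus and $\Lambda_+\subseteq\Gamma$, then $\Gamma=\Lambda$.
\end{corollary}

\begin{proof}
Let $T^\pm$ be the preimages of $\Lambda_\pm$ in $\R^d$. Elements of $T^-$ that are congruent modulo $\Z^d$ are congruent modulo $2\Z^d$, so $T^-$ contains no odd pair. By Theorem \ref{chess}, $\Gamma\setminus\Lambda_+\subseteq\Lambda_-$. Thus $\Gamma\subseteq\Lambda$, and since both sets define tilings, they are equal.
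\end{proof}

\begin{thebibliography}{9}

\bibitem{BFF} \textsc{M. A. Berger, A. Felzenbaum and A. S. Fraenkel}, A non-analytic proof of the Newman--Zn\'am result for disjoint covering systems, \textit{Combinatorica} \textbf{6} (1986), 235--243.

\bibitem{F} \textsc{Y. Filmus, E. Hirsch, S. Kurz, F. Ihringer, A. Riazanov, A. Smal and M. Vinyals}, Irreducible subcube partitions, arXiv:2212.14685.

\bibitem{KP1} \textsc{A. P. Kisielewicz and K. Przes{\l}awski}, Polyboxes, cube tilings and rigidity, \textit{Discrete Comput. Geom.} \textbf{40} (2008), 1--30; arXiv:math/0609132.

\bibitem{KP2} \textsc{A. P. Kisielewicz and K. Przes{\l}awski}, Rigidity and the chess board theorem for cube packings, arXiv:math/0610693.

\bibitem{LS} \textsc{J. C. Lagarias and P. W. Shor}, Cube-tilings of $\R^n$ and nonlinear codes, \textit{Discrete Comput. Geom.} \textbf{11} (1994), 359--391.

\bibitem{Pe} \textsc{O. Perron}, \"Uber l\"uckenlose Ausf\"ullung des $n$-dimensionalen Raumes durch kongruente W\"urfel, \textit{Math. Z.} \textbf{46} (1940), 1--26.

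\bibitem{Pr} \textsc{K. Przes{\l}awski}, A general inequality for packings of boxes, arXiv:1804.07499.

\bibitem{W} \textsc{S. Wagon}, Fourteen proofs of a result about tiling a rectangle, \textit{Amer. Math. Monthly} \textbf{94} (1987), 601--617.

\end{thebibliography}
\end{document}
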